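\documentclass[reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, amsfonts}
\usepackage{enumerate}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\RR}{R}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\kk}{{\mathbf{k}}}
\newcommand{\II}{{\mathscr{I}}}
\newcommand{\FI}{{\mathrm{FI}}}
\newcommand{\VI}{{\mathrm{VI}}}
\newcommand{\VB}{{\mathrm{VB}}}
\newcommand{\UU}{{\mathbf{U}}}
\newcommand{\injdim}{{\mathrm{inj\,dim}}}

\title[Bounds for VI-modules via the infinite shift]{Bounds on homological invariants of VI-modules via the infinite shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

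\begin{document}

\begin{abstract}
We give a short, self-contained proof of the bounds of Gan and Li on the regularity, local cohomology and injective dimension of VI-modules in non-describing characteristic. Nagpal's shift theorem is replaced by one inclusion--exclusion identity, which shows that the infinite shift of every VI-module is homology acyclic. The proof applies to all VI-modules presented in finite degrees, and the coefficient ring need not be Noetherian.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite field $F$ with $q$ elements and a commutative ring $\kk$ in which $q$ is a unit. We write $\VI$ for the category of finite dimensional $F$-vector spaces and linear injections. Functors from $\VI$ to $\kk$-modules are called $\VI$-modules.

Gan and Li \cite{gl} bounded the main homological invariants of a finitely generated $\VI$-module in terms of the degrees of its generators and relations, extending results on $\FI$-modules from \cite{ce, cmnr, li2}. Their proof rests on Nagpal's shift theorem \cite[Theorem 1.2]{nagpal}. That theorem in turn needs Noetherianity, a commutation theorem for shifts and torsion, and a characterization of semi-induced modules by local cohomology. The proof in \cite{gl} also imports Nagpal's computation of local cohomology, and results of \cite{coind, glx, li1} on injective and torsion modules. For $\FI$ there is a very short proof of the regularity bound \cite{church}, but it does not transfer directly to $\VI$, and the recent work \cite{gt} on $\VI^m$ still depends on \cite{nagpal} and \cite{gl}. The aim of this paper is to prove the theorem of Gan and Li directly from the definitions.

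The key ingredient is the shift $S$ by an \emph{infinite} dimensional space. An alternating sum shows that the generators of $SM$ form an exact functor of $M$, so that $SM$ is homology acyclic for every $M$ (Theorem \ref{key}). This gives a functorial exact sequence
\[ 0\to \Gamma(M)\to M\to SM\to CM\to 0, \]
in which $\Gamma(M)$ is the torsion of $M$ and $CM$ has generators and relations of lower degree than $M$. All the bounds follow by induction along this sequence. The result is as follows; the notation is explained in Section 2.

\begin{theorem} \label{main}
Let $M$ be a $\VI$-module for which $t_0=t_0(M)$ and $t_1=t_1(M)$ are less than $\infty$, and let $\delta=\delta(M)$ be its stable degree.
\begin{enumerate}[(a)]
\item The degrees of local cohomology satisfy
\begin{align*}
h_0(M)&\leqslant t_0+t_1-1,\\
h_i(M)&\leqslant \min\{2t_0-2i,\ t_0+t_1-2i-1\} && (i\geqslant 1),\\
h_1(M)&\leqslant \delta+t_0-1,\\
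h_i(M)&\leqslant 2\delta-2i+2 && (i\geqslant 2).
\end{align*}
\item $\reg(M)\leqslant \max\{h_0(M),\, \min\{2t_0-1,\, t_0+t_1-2\}\}\leqslant t_0+t_1-1$.
\item For every object $X$ of dimension at least $t_0+t_1$, the module $\Sigma^XM$ is semi-induced.
\item When $\kk$ is a field of characteristic zero, $\injdim(M)\leqslant\max\{t_0,\, t_0+t_1-1\}$.
\end{enumerate}
\end{theorem}

Over a Noetherian ring, submodules of finitely generated $\VI$-modules are finitely generated \cite{ps, ss}, so finitely generated modules satisfy the hypothesis. Thus Theorem \ref{main} contains \cite[Theorem 1.1]{gl}. It also answers the question, left open in \cite[\S3]{gl}, whether these bounds and the shift theorem hold for modules presented in finite degrees. Noetherianity serves only to compare the two hypotheses. The proof itself uses nothing beyond standard homological algebra.

To our knowledge Theorem \ref{key} is new. The arguments around it have precedents. The modified shift functors are Nagpal's, and an infinite shift was used for $\FI_G$-modules by Ramos \cite[\S4.1]{ramos}. Our alternating sum is a relative of the signed sums of permutations used by Church and Ellenberg \cite{ce}. The numerical inductions in Sections 4 and 5 follow Gan and Li, who adapted them from \cite{cmnr, li2, ly}. Other borrowed arguments are credited where they occur, and all are proved in full.

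Section 2 fixes notation and proves four elementary lemmas. Section 3 treats the infinite shift. Parts (b) and (d) of Theorem \ref{main} are proved in Section 4, and parts (a) and (c) in Section 5.

\section{Generalities}

Our notation mostly follows \cite{gl, nagpal}. Let $\VB$ be the subcategory of isomorphisms in $\VI$. For a $\VI$-module $M$ and a $\VB$-module $V$, we write:
\begin{tabbing}
\quad\= $\HH_0(M)$ \quad\= \kill
\> $\deg M$ \> for $\sup\{n : M_n\neq 0\}$, where $M_n=M(F^n)$ and $\sup\emptyset=-\infty$;\\
\> $M_{\prec d}$ \> for the submodule generated in degrees less than $d$;\\
\> $\HH_0(M)$ \> for the $\VB$-module with $\HH_0(M)_n=(M/M_{\prec n})_n$;\\
\> $t_i(M)$ \> for $\deg\HH_i(M)$, where the $\HH_i$ are the left derived functors of $\HH_0$;\\
\> $\reg(M)$ \> for $\sup\{t_i(M)-i : i\geqslant 1\}$;\\
\> $\Gamma(M)$ \> for the submodule of torsion elements (those killed by some morphism);\\
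\> $h_i(M)$ \> for $\deg \RR^i\Gamma(M)$;\\
\> $\II(V)$ \> for the \emph{induced} module $Z\mapsto\bigoplus_{W\subseteq Z}V(W)$.
\end{tabbing}
We call $M$ \emph{acyclic} if $\HH_i(M)=0$ for all $i\geqslant1$, and \emph{presented in finite degrees} if $t_0(M),t_1(M)<\infty$. It is \emph{semi-induced} if it has a finite filtration whose quotients are induced modules generated in finite degrees.

The functor $\II$ is exact and left adjoint to restriction, and $\HH_0\II(V)=V$. Hence induced and semi-induced modules are acyclic. They are also torsion-free. Note that $\HH_0(M)=0$ forces $M=0$.

A \emph{cover} of $M$ is an exact sequence $0\to N\to P\to M\to 0$ with $P$ induced and $t_0(P)=t_0(M)$. One obtains a cover by inducing the part of $M$ in degrees at most $t_0(M)$. For any cover,
\[ t_0(N)\leqslant\max\{t_0(M),t_1(M)\},\qquad t_i(M)\leqslant t_{i-1}(N)\quad(i\geqslant1). \]

The first three lemmas are variants of formal facts from \cite[\S\S3--4]{nagpal} and \cite[\S2]{gl}.

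\begin{lemma} \label{filtration}
If $t_0(M)<\infty$ and $t_1(M)<d$, where $d\geqslant0$, then $M/M_{\prec d}$ is semi-induced. In particular, if $t_0(M)<\infty$ and $\HH_1(M)=0$, then $M$ is semi-induced.
\end{lemma}
\begin{proof}
We induct on $n=t_0(M)$, the case $n<d$ being trivial. Suppose $n\geqslant d$ and put $Q=M/M_{\prec n}$. Since $\HH_0(M_{\prec n})\to\HH_0(M)$ is injective, $\HH_1(Q)$ is a quotient of $\HH_1(M)$. The kernel $K$ of the surjection $\II(Q_n)\to Q$ has $\HH_0(K)\cong\HH_1(Q)$. So $K$ is generated in degrees less than $n$, where it vanishes. Thus $Q$ is induced. It follows that $\HH_1(M_{\prec n})\cong\HH_1(M)$, and the induction hypothesis applies to $M_{\prec n}$.
\end{proof}

For an infinite dimensional space $Y$, let $M(Y)$ be the colimit of $M(W)$ over the finite dimensional subspaces $W\subseteq Y$. This is exact in $M$ and functorial for injections in $Y$.

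Let $X$ be a vector space of finite or countable dimension. The group $\UU_X(Z)=\Hom(X,Z)$ acts on $Z\oplus X$ by $u(z,x)=(z+u(x),x)$. Define $\VI$-modules by
\[ (\Sigma^XM)(Z)=M(Z\oplus X),\qquad (\bar\Sigma^XM)(Z)=M(Z\oplus X)_{\UU_X(Z)}, \]
where the subscript denotes coinvariants. Let $\kappa^XM$ and $\bar\Delta^XM$ be the kernel and cokernel of the natural map $M\to\bar\Sigma^XM$. We omit the superscript when $X=F$. The \emph{stable degree} of $M$ is $\delta(M)=\inf_{n\geqslant 0} t_0(\bar\Sigma^nM)$.

We shall use two facts about the group $\UU_X(Z)$.
\begin{enumerate}[(U1)]
\item It is a directed union of finite groups whose orders are units in $\kk$. By averaging, its coinvariants are an exact functor, and its invariants inject into its coinvariants.
\item The orbit of a finite dimensional subspace $W\subseteq Z\oplus X$ contains exactly one subspace of the form $Z'\oplus X'$, namely the one where $Z'=W\cap Z$ and $X'$ is the projection of $W$ to $X$. Indeed, $Z'$ and $X'$ depend only on the orbit. If $x\mapsto(u(x),x)$ is a linear section of $W\to X'$, then any extension of $u$ to $X$ carries $Z'\oplus X'$ to $W$.
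\end{enumerate}

\begin{lemma} \label{shifts}
\begin{enumerate}[(a)]
\item The functors $\Sigma^X$ and $\bar\Sigma^X$ are exact, and $\kappa^XM$ is the kernel of $M\to\Sigma^XM$.
\item If $P$ is induced, then so are $\Sigma^XP$ and $\bar\Delta^XP$, and $P\to\bar\Sigma^XP$ is split injective. Moreover, $t_0(\Sigma^XP)\leqslant t_0(P)$ and $t_0(\bar\Delta^XP)\leqslant t_0(P)-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from (U1), because $\UU_X(Z)$ fixes the image of $M(Z)$ in $M(Z\oplus X)$.

For (b), let $P=\II(V)$, so that $P(Z\oplus X)=\bigoplus_W V(W)$, summed over the finite dimensional $W\subseteq Z\oplus X$. Grouping the $W$ by their projections to $Z$ gives $\Sigma^XP=\II(V')$, where $V'(Z)$ is the sum of those $V(W)$ for which $W$ projects onto $Z$. Clearly $\deg V'\leqslant\deg V$. Grouping the $W$ by orbits as in (U2) gives
\[ (\bar\Sigma^XP)(Z)=\bigoplus_{X'\subseteq X}\ \bigoplus_{Z'\subseteq Z}V(Z'\oplus X')_{\UU_{X'}(Z')}, \]
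with $X'$ finite dimensional. The summand with $X'=0$ is $P$. Each other $X'$ contributes a module induced from degrees at most $\deg V-\dim X'$.
\end{proof}

\begin{lemma} \label{lower}
If $M$ is presented in finite degrees, then $t_i(\bar\Delta^XM)\leqslant t_i(M)-1$ for $i=0,1$. For $i=0$ this holds for every $M$.
\end{lemma}
\begin{proof}
The functor $\bar\Delta^X$ is right exact, so Lemma \ref{shifts}(b) gives the case $i=0$. By the snake lemma, $\bar\Delta^X$ preserves short exact sequences whose last term is torsion-free. Hence it preserves semi-induced modules, and Lemma \ref{filtration} settles the case $t_1(M)=-\infty$.

Now let $r=t_1(M)\geqslant0$ and $M'=M_{\prec r+1}$. By Lemma \ref{filtration}, $M/M'$ is semi-induced. So replacing $M$ by $M'$ changes neither $\HH_1(M)$ nor $\HH_1(\bar\Delta^XM)$, and we may assume $t_0(M)\leqslant r$. A cover of $M$ then has $t_0(N)\leqslant r$. The sequence $\bar\Delta^XN\to\bar\Delta^XP\to\bar\Delta^XM\to0$ is exact with acyclic middle term, so $t_1(\bar\Delta^XM)\leqslant t_0(\bar\Delta^XN)\leqslant r-1$.
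\end{proof}

The next lemma and its method of proof are due to Li \cite{li1}.

\begin{lemma} \label{bounded}
For every $\VI$-module $T$ and every $i\geqslant0$, one has $t_i(T)\leqslant\deg T+i$.
\end{lemma}
\begin{proof}
Since $\deg\Sigma T\leqslant\deg T-1$, induction on the degree reduces us to the following claim: if $n\geqslant 0$ and $t_j(\Sigma M)\leqslant n+j-1$ for all $j\geqslant0$, then $t_i(M)\leqslant n+i$.

We prove the claim by induction on $i$. As $\HH_0(M)(Z\oplus F)$ is a quotient of $\HH_0(\Sigma M)(Z)$, we have $t_0(M)\leqslant n$. Take a cover $0\to N\to P\to M\to0$. The module $\Sigma P$ is acyclic with $t_0(\Sigma P)\leqslant n$, so $t_j(\Sigma N)\leqslant n+j$ for all $j$. Thus $N$ satisfies the hypothesis with $n+1$ in place of $n$, and $t_i(M)\leqslant t_{i-1}(N)\leqslant n+i$ for $i\geqslant1$.
\end{proof}

\section{The infinite shift}

Fix a space $\Omega$ of countably infinite dimension, and put $S=\bar\Sigma^\Omega$ and $C=\bar\Delta^\Omega$. The functor $S$ kills torsion modules. By Lemma \ref{shifts} it is exact, it satisfies $t_0(SM)\leqslant t_0(M)$, and $\kappa^\Omega M=\Gamma(M)$. So there is an exact sequence
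\begin{equation} \label{basic}
0\to\Gamma(M)\to M\to SM\to CM\to0.
\end{equation}

\begin{theorem} \label{key}
The functor $\HH_0\circ S$ is exact, and $SM$ is acyclic for every $\VI$-module $M$.
\end{theorem}
\begin{proof}
Fix an object $Z$ and put $Y=Z\oplus\Omega$. Let $M^Z\subseteq M(Y)$ be the sum of the images of $M(W)$, over all finite dimensional $W\subseteq Y$ that do not contain $Z$. By (U2), these $W$ are precisely the $\UU_\Omega(Z)$-translates of the finite dimensional subspaces of $Z'\oplus\Omega$ with $Z'\subsetneq Z$. Therefore
\[ \HH_0(SM)(Z)=\bigl(M(Y)/M^Z\bigr)_{\UU_\Omega(Z)}. \]
By (U1), it suffices to show that $M\mapsto M^Z$ is exact. This functor preserves surjections, so we need only check that $N(Y)\cap M^Z\subseteq N^Z$ for each submodule $N\subseteq M$.

Let $x\in N(Y)\cap M^Z$. For a large enough finite dimensional $Y_0$ with $Z\subseteq Y_0\subseteq Y$, the element $x$ is represented by some $v\in N(Y_0)$ such that
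\[ v=v_1+\cdots+v_m\quad\text{in } M(Y_0), \]
where $v_j$ comes from $M(W_j)$ for a subspace $W_j\subseteq Y_0$ not containing $Z$. Choose linear forms $\ell_j$ on $Y_0$ that vanish on $W_j$ but not on $Z$. Choose also $e_1,\dots,e_m\in Y$ that are linearly independent modulo $Y_0$. For $A\subseteq\{1,\dots,m\}$, define an injection
\[ g_A\colon Y_0\to Y,\qquad g_A(y)=y+\sum_{j\in A}\ell_j(y)e_j. \]
The maps $g_A$ and $g_{A\cup\{j\}}$ agree on $W_j$, so $\sum_A(-1)^{|A|}(g_A)_*$ kills each $v_j$. Hence
\[ \sum_A(-1)^{|A|}(g_A)_*v=0 \]
in $M(Y)$, and therefore in its submodule $N(Y)$. The term with $A=\emptyset$ is $x$. If $A$ contains some $j$, then $g_A(Y_0)\cap Y_0\subseteq\ker\ell_j$. In that case $g_A(Y_0)$ does not contain $Z$, and so $(g_A)_*v\in N^Z$. Thus $x\in N^Z$, which proves the first assertion.

Now let $P_\bullet\to M$ be a resolution by induced modules. By Lemma \ref{shifts}, $SP_\bullet$ is a resolution of $SM$ by induced modules. So $\HH_i(SM)$ is the $i$-th homology of the complex $\HH_0(SP_\bullet)$, which vanishes for $i\geqslant1$ by the first assertion.
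\end{proof}

\begin{corollary} \label{degrees}
If $t_0(M)<\infty$, then $SM$ is semi-induced, $t_1(CM)\leqslant t_0(M)$, and $t_0(CM)\leqslant\delta(M)$.
\end{corollary}
\begin{proof}
The first claim follows from Theorem \ref{key} and Lemma \ref{filtration}. By \eqref{basic}, $\HH_1(CM)$ embeds in $\HH_0(M/\Gamma(M))$, which gives the second. Finally, if $M\to M'$ is any map with torsion kernel, then $\HH_0(SM)$ embeds in $\HH_0(SM')$ by Theorem \ref{key}. Hence $t_0(CM)\leqslant t_0(SM)\leqslant t_0(SM')\leqslant t_0(M')$. Take $M'=\bar\Sigma^nM$.
\end{proof}

The following corollary uses an argument of Djament and Vespa \cite[Lemme 1.17]{dv}. For finitely generated modules, part (a) is in \cite{nagpal} and part (b) is in \cite{coind}.

\begin{corollary} \label{ext}
Let $P$ be semi-induced.
\begin{enumerate}[(a)]
\item $\RR^i\Gamma(P)=0$ for all $i\geqslant0$.
\item If $\kk$ is a field of characteristic zero, then $P$ is injective.
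\end{enumerate}
\end{corollary}
\begin{proof}
We may assume that $P$ is induced. For any $L$, the map $\Ext^i(L,P)\to\Ext^i(L,SP)$ is injective, because $P\to SP$ splits. It factors through $\Ext^i(SL,SP)$, because $S$ is exact and $\mathrm{id}\to S$ is natural. So $\Ext^i(L,P)=0$ whenever $\Ext^i(SL,SP)=0$.

(a) We obtain $\Ext^*(L,P)=0$ for all torsion $L$. A module with this property is torsion-free, hence so is its injective hull, and the cokernel again has the property. So $P$ has an injective resolution by torsion-free modules.

(b) By Baer's criterion, it suffices to show that $\Ext^1(L,P)=0$ for cyclic $L$. Induced modules are projective by Maschke's theorem, so the semi-induced module $SL$ is projective, and $\Ext^1(SL,SP)=0$.
\end{proof}

\section{Bounds on regularity and injective dimensions}

We write $C^i$ for the $i$-th iterate of $C$. By Lemma \ref{lower}, $C^iM=0$ for $i>t_0(M)$.

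\begin{lemma} \label{reg}
If $t_0(M)<\infty$, then $\reg(M)\leqslant\max_{i\geqslant0}\{h_0(C^iM)+i\}$.
\end{lemma}
\begin{proof}
Theorem \ref{key} and \eqref{basic} give $\HH_j(M/\Gamma(M))\cong\HH_{j+1}(CM)$ for $j\geqslant1$. Lemma \ref{bounded} gives $\reg(\Gamma(M))\leqslant h_0(M)$. Hence $\reg(M)\leqslant\max\{h_0(M),\,\reg(CM)+1\}$. Now iterate.
\end{proof}

From here on, $M$ is presented in finite degrees, and $t_0,t_1$ stand for $t_0(M),t_1(M)$.

\begin{theorem} \label{torsion}
One has $h_0(M)\leqslant t_0+t_1-1$.
\end{theorem}
\begin{proof}
If $t_1=-\infty$, then $M$ is semi-induced and so torsion-free. We may therefore assume $t_0,t_1\geqslant0$, and we induct on $t_0$. By Lemma \ref{lower} and the induction hypothesis, $h_0(C^i\bar\Delta M)\leqslant t_0+t_1-2i-3$ for all $i\geqslant0$. Lemma \ref{reg} then gives $t_2(\bar\Delta M)\leqslant t_0+t_1-1$.

Take a cover $0\to N\to P\to M\to0$. The snake lemma gives an exact sequence
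\[ 0\to\kappa M\to\bar\Delta N\to\bar\Delta P\to\bar\Delta M\to0. \]
As $\bar\Delta P$ is acyclic, this yields an exact sequence $\HH_2(\bar\Delta M)\to\HH_0(\kappa M)\to\HH_0(\bar\Delta N)$. Since $t_0(\bar\Delta N)\leqslant\max\{t_0,t_1\}-1$, we get $t_0(\kappa M)\leqslant t_0+t_1-1$.

By Lemma \ref{shifts}(a), $\kappa M$ consists of the elements killed by all non-invertible morphisms, so $t_0(\kappa M)=\deg\kappa M$. If a nonzero torsion element of $M_n$ is pushed along $F^n\subset F^{n+1}\subset\cdots$, its last nonzero image lies in $\kappa M$. Hence $h_0(M)\leqslant\deg\kappa M$.
\end{proof}

\begin{corollary} \label{iterates}
For $i\geqslant1$,
\begin{equation} \label{Ci}
h_0(C^iM)\leqslant\min\{2t_0-2i,\ t_0+t_1-2i-1\}.
\end{equation}
Consequently,
\[ \reg(M)\leqslant\max\{h_0(M),\,\min\{2t_0-1,\,t_0+t_1-2\}\}\leqslant t_0+t_1-1. \]
\end{corollary}
\begin{proof}
Lemma \ref{lower} gives $t_0(C^iM)\leqslant t_0-i$ and $t_1(C^iM)\leqslant t_1-i$. Corollary \ref{degrees} gives $t_1(C^iM)\leqslant t_0(C^{i-1}M)\leqslant t_0-i+1$. Applying Theorem \ref{torsion} to $C^iM$ proves \eqref{Ci}. The rest follows from Lemma \ref{reg} and Theorem \ref{torsion}.
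\end{proof}

We turn to injective resolutions, beginning with modules of finite degree (compare \cite{glx}).

\begin{lemma} \label{hull}
If $\deg T=n<\infty$, then $\RR^i\Gamma(T)=0$ for $i\geqslant1$. If moreover $\kk$ is a field of characteristic zero, then $\injdim(T)\leqslant n$.
\end{lemma}
\begin{proof}
Let $E$ be the injective hull of $T$. The part of $E$ in degrees above $n$ is a submodule meeting $T$ trivially, so it is zero. Thus the minimal injective resolution of $T$ consists of torsion modules, which proves the first claim. In characteristic zero, a $\mathbf{GL}_n(F)$-stable complement to $T_n$ in $E_n$ is also a submodule meeting $T$ trivially. Hence $\deg(E/T)\leqslant n-1$, and the second claim follows by induction.
\end{proof}

\begin{corollary}
Over a field of characteristic zero, $\injdim(M)\leqslant\max\{t_0,\,t_0+t_1-1\}$.
\end{corollary}
\begin{proof}
We induct on $t_0$, with the convention $\injdim(0)=-\infty$. Let $M\neq0$. The module $SM$ is injective by Corollaries \ref{degrees} and \ref{ext}. So \eqref{basic} and Lemma \ref{hull} give
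\[ \injdim(M)\leqslant\max\{h_0(M),\ 0,\ \injdim(CM)+1\}. \]
The first term is at most $t_0+t_1-1$ by Theorem \ref{torsion}. The last is at most $\max\{t_0,\,t_0+t_1-2\}$ by Lemma \ref{lower} and the induction hypothesis.
\end{proof}

\section{Bounds on local cohomology}

The iterates of $C$ compute local cohomology. This is a functorial version of the computation in \cite[\S5]{nagpal}.

\begin{theorem} \label{local}
For all $i\geqslant0$, one has $\RR^i\Gamma(M)\cong\Gamma(C^iM)$. The bounds in Theorem \ref{main}(a) hold.
\end{theorem}
\begin{proof}
By Theorem \ref{torsion}, $\Gamma(M)$ has finite degree, and by Corollary \ref{degrees}, $SM$ is semi-induced. So Lemma \ref{hull}, Corollary \ref{ext}(a) and \eqref{basic} give, for $i\geqslant1$,
\[ \RR^i\Gamma(M)\cong\RR^i\Gamma(M/\Gamma(M))\cong\RR^{i-1}\Gamma(CM). \]
Since $CM$ is again presented in finite degrees, the first assertion follows by induction on $i$.

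The first two bounds in Theorem \ref{main}(a) are now Theorem \ref{torsion} and \eqref{Ci}. For the other two, we apply the same inequalities to $CM$ and use Corollary \ref{degrees}:
\begin{align*}
h_1(M)&=h_0(CM)\leqslant t_0(CM)+t_1(CM)-1\leqslant\delta(M)+t_0-1,\\
h_i(M)&=h_0(C^{i-1}CM)\leqslant2t_0(CM)-2(i-1)\leqslant2\delta(M)-2i+2\qquad(i\geqslant2).\qedhere
\end{align*}
\end{proof}

It remains to prove Theorem \ref{main}(c).

\begin{corollary} \label{shift theorem}
If $X$ is an object of $\VI$ with $\dim X\geqslant t_0+t_1$, then $\Sigma^XM$ is semi-induced.
\end{corollary}
\begin{proof}
We induct on $t_0$, starting from $M=0$. By Theorem \ref{torsion}, $\Sigma^X\Gamma(M)=0$, so \eqref{basic} gives an exact sequence
\[ 0\to\Sigma^XM\to\Sigma^XSM\to\Sigma^XCM\to0. \]
The middle term is semi-induced by Corollary \ref{degrees} and Lemma \ref{shifts}. The last term is semi-induced by Lemma \ref{lower} and the induction hypothesis. Hence $\HH_1(\Sigma^XM)=0$. Since $t_0(\Sigma^XM)\leqslant t_0$, Lemma \ref{filtration} applies.
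\end{proof}

\begin{remark}
Corollary \ref{shift theorem} contains Nagpal's shift theorem, which is thus a consequence of the argument. The invertibility of $q$ was used only through (U1). It cannot be dropped, since the shift theorem fails when $\kk=F$; see \cite[\S1.2]{nagpal}.
\end{remark}

\end{document}
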